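\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\VV}{\Omega}
\newcommand{\cV}{\bar{\Omega}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\En}{\mathbb{E}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbin{\square}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\scalar}[1]{\langle#1\rangle}

\title[The Matsumoto--Yor Property Without Densities]{The Converse Matsumoto--Yor Property on Symmetric Cones Without Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be independent random variables with values in a symmetric cone and in its closure, respectively. We find all distributions of $X$ and $Y$ for which $U=(X+Y)^{-1}$ and $V=X^{-1}-(X+Y)^{-1}$ are independent. Nothing is assumed about densities, supports or moments, and the cone may be reducible. Up to an automorphism of the cone and two trivial summands, the solutions are direct sums of independent pairs of generalized inverse Gaussian and possibly singular Wishart variables on simple Jordan subalgebras. Earlier multivariate results required continuous and strictly positive densities.

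We also prove a regression version. If the cone is irreducible and $Y$ is not concentrated on an affine hyperplane, then it is enough that the conditional mean and covariance of $V$ given $U$ are constant.
\end{abstract}

\maketitle

\section{Introduction}
The Matsumoto--Yor (MY) property \cite{MY01,LW00} concerns the transformation
\begin{align}\label{UV}
U=(X+Y)^{-1},\qquad V=X^{-1}-(X+Y)^{-1}.
\end{align}
It says that $U$ and $V$ are independent when $X$ and $Y$ are independent generalized inverse Gaussian (GIG) and gamma variables with matching parameters. Letac and Weso{\l}owski \cite{LW00} proved that no other non-degenerate positive variables behave in this way. Their univariate theorem has no regularity assumptions.

Less is known in higher dimensions, where the Wishart distribution replaces the gamma distribution. For real positive definite matrices, the converse was proved in \cite{LW00} for strictly positive $C^2$ densities, and by Weso{\l}owski \cite{Wes02} for strictly positive differentiable densities. Ko{\l}odziejek \cite[Theorem 5.1]{Kol17} proved it on every irreducible symmetric cone for strictly positive continuous densities. This is the closest earlier result. Recently Letac, Piccioni and Weso{\l}owski \cite{LPW26} treated a Yang--Baxter extension of \eqref{UV}, again for smooth positive densities. They point out that the matrix characterization requires strictly positive densities even for the original MY property, and that removing this hypothesis is desirable. The hypothesis does exclude solutions, because the MY property also holds for singular Wishart distributions.

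In this paper we solve the converse problem with no additional hypothesis. Theorem \ref{main} lists all independent $X$ in a symmetric cone $\VV$ and $Y$ in $\cV$ for which $U$ and $V$ are independent. Every solution splits into a part on which $Y$ vanishes, a constant part, and independent GIG--Wishart pairs on simple Jordan subalgebras. In particular, if $\VV$ is irreducible, $Y$ is not almost surely zero and $X+Y$ is not concentrated on an affine hyperplane, then $X$ is GIG and $Y$ is Wishart, possibly singular (Corollary \ref{cor}).

We then weaken the independence of $U$ and $V$ to the constancy of the first two conditional moments of $V$ given $U$ (Theorem \ref{reg}). Univariate regression characterizations can be found in \cite{SW01,Wes02,CH04}. We are not aware of an earlier multivariate one in which both distributions are unknown.

Several ideas come from earlier work. The joint Laplace transform of $X$ and $X^{-1}$ is the tool of the univariate proof in \cite{LW00}. The reduction to a logarithmic Pexider equation by letting $Y$ tend to zero is taken from \cite{Kol17}. There it is applied to densities, and here to limits of Laplace transforms. The link between Jordan algebras and families of matrices that are linear before and after inversion is due to Jensen \cite{Jen88}.

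Sections \ref{secCones} and \ref{secDist} contain the necessary facts about symmetric cones and the two families of distributions. In Sect.~\ref{secSupp} we determine the possible supports. In Sect.~\ref{secFun} we derive a functional equation and use it to identify the distributions. The classification is stated and proved in Sect.~\ref{secMain}, and the regression version in Sect.~\ref{secReg}. Some remarks are collected in Sect.~\ref{secCom}.

\section{Symmetric Cones}\label{secCones}
The facts recalled here without proof are standard; see \cite{FK94}. Let $\En$ be a Euclidean Jordan algebra, not necessarily simple, with unit $e$, rank $r$ and scalar product $\scalar{x,y}=\tr(xy)$. Let $\VV$ be its symmetric cone, and write $x\le y$ if $y-x\in\cV$. The algebra is a direct sum of simple ideals, and $\VV$ is irreducible when $\En$ is simple. A subalgebra $\JJ$ containing $e$ is a Euclidean Jordan algebra with cone $\VV\cap\JJ$.

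Put $\LL(x)y=xy$ and $\PP(x)=2\LL(x)^2-\LL(x^2)$. These operators are self-adjoint, and $\PP(\PP(z)x)=\PP(z)\PP(x)\PP(z)$. For $x,z\in\VV$ we have
\[
(\PP(z)x)^{-1}=\PP(z^{-1})x^{-1},\qquad \det(\PP(z)x)=(\det z)^2\det x,
\]
and the derivative of $x\mapsto x^{-1}$ is $-\PP(x^{-1})=-\PP(x)^{-1}$. Let $G$ be the group generated by the maps $\PP(z)$, $z\in\VV$. It acts transitively on $\VV$.

For an idempotent $c$, the map $\PP(c)$ is the orthogonal projection onto the subalgebra $\En(c)=\{x\colon cx=x\}$. This subalgebra has unit $c$, and we denote its cone by $\VV(c)$, with $\VV(0)=\{0\}$. On the orthogonal complement of $\En(c)+\En(e-c)$ the operator $\LL(c)$ equals $1/2$. The faces of $\cV$ are the sets $\cV\cap\En(c)$. Each $y\in\cV$ lies in $\VV(c)$ for exactly one $c$, called the \emph{support idempotent} of $y$. For $y\in\cV$, we have $\scalar{y,c}=0$ if and only if $y\in\En(e-c)$.

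For $x\in\VV$ and $y\in\cV$ define
\[
\varphi_x(y)=x^{-1}-(x+y)^{-1},\qquad \Psi(x,y)=\left((x+y)^{-1},\varphi_x(y)\right).
\]
The map $\Psi$ is an involutive homeomorphism of $\VV\times\cV$. If $\Psi(x,y)=(u,v)$, then
\begin{align}\label{equiv}
\Psi(\PP(z)x,\PP(z)y)=(\PP(z^{-1})u,\PP(z^{-1})v),\qquad z\in\VV.
\end{align}
Moreover,
\begin{align}\label{phi}
\varphi_x(y)=\PP(x^{-1/2})\left(e-(e+z)^{-1}\right),\qquad\text{where } z=\PP(x^{-1/2})y.
\end{align}
Since $z/(1+\tr z)\le e-(e+z)^{-1}\le z$, this gives
\begin{align}\label{sand}
\frac{\PP(x^{-1})y}{1+\scalar{x^{-1},y}}\le\varphi_x(y)\le\PP(x^{-1})y.
\end{align}

\begin{lemma}\label{alg}
Let $x\in\VV$ and let $c$ be an idempotent.
\begin{itemize}
\item[(i)] For fixed $y\in\VV(c)$, the element $\PP(c)\varphi_x(y)$ determines $\PP(c)x^{-1}$.
\item[(ii)] If $\PP(x)c\in\En(c)$, then $x\in\En(c)+\En(e-c)$.
\item[(iii)] If $\PP(c)x^{-1}$ is the inverse of $\PP(c)x$ in $\En(c)$, then $x\in\En(c)+\En(e-c)$.
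\end{itemize}
\end{lemma}
\begin{proof}
(i) The curve $\eta(\tau)=(x+\tau y)^{-1}$, $\tau\ge0$, solves $\eta'=-\PP(\eta)y$. Since $\PP(c)\PP(\eta)y=\PP(\PP(c)\eta)y$, the curve $\PP(c)\eta$ solves the same equation in $\En(c)$. Let $\hat x$ be the inverse of $\PP(c)x^{-1}$ in $\En(c)$. By uniqueness of solutions, $\PP(c)\varphi_x(y)=\varphi_{\hat x}(y)$, with the right-hand side computed in $\En(c)$. By \eqref{equiv} we may assume that $y=c$. Then $\varphi_{\hat x}(y)=(\hat x+\hat x^2)^{-1}$, which determines $\hat x$.

(ii) Let $x'$ be the component of $x$ orthogonal to $\En(c)+\En(e-c)$. Then
\[
0=\scalar{\PP(x)c,e-c}=2\scalar{xc,x(e-c)}=|x'|^2/2.
\]

(iii) Let $z=(\PP(c)x)^{-1/2}+e-c$. The map $\PP(z)$ commutes with $\PP(c)$ and $\PP(e-c)$. Replacing $x$ by $\PP(z)x$, we may therefore assume that $\PP(c)x=\PP(c)x^{-1}=c$. If $x=\sum\lambda_ic_i$ is a spectral decomposition, then
\[
0=\scalar{x+x^{-1}-2e,c}=\sum\lambda_i^{-1}(\lambda_i-1)^2\scalar{c_i,c}.
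\]
Thus $c_i\in\En(e-c)$ whenever $\lambda_i\ne1$, and so $x-e\in\En(e-c)$.
\end{proof}

The rest of this section is used only in Sect.~\ref{secReg}. Let $\En$ be simple. A \emph{frame} is an ordered complete system $c_1,\dots,c_r$ of primitive orthogonal idempotents. The identity component $K$ of the automorphism group of $\En$ is transitive on frames \cite[Corollary IV.2.7]{FK94}. Elements $\sum a_ic_i$ are called \emph{diagonal}. If $\LL(a)$ and $\LL(b)$ commute, then $a$ and $b$ are diagonal in a common frame \cite[Lemma X.2.2]{FK94}.

A frame gives the orthogonal Peirce decomposition $\En=\bigoplus_{i\le j}\En_{ij}$, with $\En_{ii}=\RR c_i$. The spaces $\En_{ij}=\En_{ji}$, $i\neq j$, have a common dimension $d$. For diagonal $a$, the operators $\LL(a)$ and $\PP(a)$ act on $\En_{ij}$ as $(a_i+a_j)/2$ and $a_ia_j$.

Define $a\bx b=\LL(ab)+[\LL(a),\LL(b)]$. Its adjoint is $b\bx a$, and we have $(a\bx b)e=ab$ and $x\bx x^{-1}=\mathrm{Id}$. For diagonal $a$, arbitrary $b$, and $\xi\in\En_{ij}$ with $i\ne j$, the rules above give
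\begin{align}\label{box}
2\scalar{(a\bx b)c_i,\xi}=a_j\scalar{b,\xi},\qquad 2\scalar{(b\bx a)c_i,\xi}=a_i\scalar{b,\xi}.
\end{align}
For such $\xi\neq0$, the operator $D_\xi=[\LL(c_i),\LL(\xi)]$ is a derivation, so $\exp(\tau D_\xi)\in K$. For diagonal $a$ and $l\notin\{i,j\}$,
\begin{align}\label{der}
D_\xi a=\tfrac{a_j-a_i}{4}\,\xi,\quad D_\xi\xi=\tfrac{|\xi|^2}{4}(c_i-c_j),\quad D_\xi\En_{il}=\En_{jl},\quad D_\xi\En_{jl}=\En_{il}.
\end{align}
Indeed, $\xi^2=|\xi|^2(c_i+c_j)/2$, while for $\eta$ in $\En_{il}$ or $\En_{jl}$ we have $D_\xi\eta=\mp\xi\eta/2$ and $|\xi\eta|^2=|\xi|^2|\eta|^2/8$; see \cite[Chapter IV]{FK94}.

\section{Wishart and GIG Distributions}\label{secDist}
First let $\En$ be simple, and put
\[
\Lambda(\En)=\{0,d/2,\dots,d(r-1)/2\}\cup(d(r-1)/2,\infty).
\]
For $r=1$ this is $[0,\infty)$. Let $a\in\VV$. By Gindikin's theorem \cite[Theorem VII.3.1]{FK94}, the function
\[
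s\mapsto\left(\frac{\det a}{\det(a+s)}\right)^p,\qquad a+s\in\VV,
\]
is the Laplace transform of a probability measure if and only if $p\in\Lambda(\En)$. This measure is the Wishart distribution $\gamma_{p,a}$ on $\cV$. For $p>d(r-1)/2$ it has a density that is positive on $\VV$. Otherwise it is concentrated on the boundary of $\VV$.

The measure $\dd^*x=(\det x)^{-\dim\En/r}\dd x$ on $\VV$ is $G$-invariant. For $p\in\RR$ and $a,b\in\VV$, the GIG distribution is
\[
\mu_{p,a,b}(\dd x)=K_p(a,b)^{-1}(\det x)^p\exp\left(-\scalar{a,x}-\scalar{b,x^{-1}}\right)\dd^*x,
\]
where $K_p(a,b)$ makes the total mass equal to one.

If $\En$ has simple ideals $\En_1,\dots,\En_k$, then $p=(p_1,\dots,p_k)$ is a vector, and $\gamma_{p,a}$ and $\mu_{p,a,b}$ denote the corresponding product measures. We write $\Delta_p(x)=\prod_i(\det x_i)^{p_i}$, where $x_i$ is the component of $x$ in $\En_i$. We call $p$ \emph{admissible} if $p_i\in\Lambda(\En_i)\setminus\{0\}$ for all $i$. In this case $\gamma_{p,a}$ has an invertible covariance operator. Its support contains $0$, because its Laplace transform decays only polynomially.

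Throughout the paper, $X$ and $Y$ are independent with values in $\VV$ and $\cV$, $(U,V)=\Psi(X,Y)$ and $W=X+Y=U^{-1}$. We call $(X,Y)$ an \emph{MY pair} if $U$ and $V$ are independent. Then $(U,V)$ is also an MY pair, and so is $(gX,gY)$ for $g\in G$, by \eqref{equiv}. The distribution of a variable $Z$ is denoted by $\nu_Z$. For $s,t\in\cV$ we put
\[
L_Z(s)=\Ex\exp(-\scalar{s,Z}),\qquad M_Z(s,t)=\Ex\exp\left(-\scalar{s,Z}-\scalar{t,Z^{-1}}\right).
\]
If $(u,v)=\Psi(x,y)$, then
\begin{align}\label{energy}
\scalar{s,x}+\scalar{t,x^{-1}}+\scalar{s,y}=\scalar{t,u}+\scalar{s,u^{-1}}+\scalar{t,v}.
\end{align}
Let $Q_{s,t}$ be the probability whose density with respect to the original one is proportional to $\exp(-\scalar{s,W}-\scalar{t,X^{-1}})$. By \eqref{energy}, an MY pair remains an MY pair under $Q_{s,t}$.

The direct MY property is known (\cite{LW00}, \cite[Theorem 3.1]{Kol17}). We recall its short proof.

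\begin{theorem}\label{direct}
Let $p$ be admissible and $a,b\in\VV$. If $(X,Y)\sim\mu_{-p,a,b}\otimes\gamma_{p,a}$, then $(U,V)\sim\mu_{-p,b,a}\otimes\gamma_{p,b}$.
\end{theorem}
\begin{proof}
We may assume that $\En$ is simple. The element $z=\PP(a^{-1/2})(\PP(a^{1/2})b)^{1/2}$ satisfies $\PP(z)a=b$. The substitution $x\mapsto\PP(z)x$ gives
\[
(\det a)^{-p}K_{-p}(a,b)=(\det b)^{-p}K_{-p}(b,a).
\]
Let $(U',V')\sim\mu_{-p,b,a}\otimes\gamma_{p,b}$. Using this identity at $(a,b)$ and at $(a+s,b+t)$, we get $M_X(s,t)L_Y(s)=M_{U'}(t,s)L_{V'}(t)$. By \eqref{energy}, $(U^{-1},U+V)$ and $(U'^{-1},U'+V')$ have the same Laplace transform.
\end{proof}

\section{Supports}\label{secSupp}
Let $(X,Y)$ be an MY pair. Denote by $S_X,S_U$ the supports of $X,U$ in $\VV$, and by $S_Y,S_V$ the supports of $Y,V$ in $\cV$. Since $\Psi$ is a homeomorphism,
\begin{align}\label{supp}
\Psi(S_X\times S_Y)=S_U\times S_V.
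\end{align}
We call the pair \emph{reduced} if $0\in S_Y$ and $S_Y$ lies in no proper face of $\cV$. The second condition means that some finite sum of elements of $S_Y$ belongs to $\VV$. By \eqref{sand}, if $(X,Y)$ is reduced, then so is $(U,V)$.

We shall pass several times to a subalgebra $\En(c)$. A map $\PP(z)$ of this subalgebra, $z\in\VV(c)$, is then extended to $\PP(z+e-c)\in G$, which is the identity on $\En(e-c)$.

\begin{lemma}[Removal of the trivial parts]\label{split}
For every MY pair there exist $g\in G$ and orthogonal idempotents $c_0,c_*,c'$ with sum $e$ such that
\[
gX=X_0+c_*+X',\qquad gY=y_*+Y'.
\]
Here $X_0$ takes values in $\VV(c_0)$, the element $y_*\in\VV(c_*)$ is constant, and $(X',Y')$ is a reduced MY pair in $\En(c')$. Any of the three idempotents may be zero.
\end{lemma}
\begin{proof}
\emph{Step 1.} Let $F_Y$ and $F_V$ be the smallest faces of $\cV$ containing $S_Y$ and $S_V$. By \eqref{sand} and \eqref{supp}, $\PP(x^{-1})F_Y\subset F_V$ for $x\in S_X$. Likewise $\PP(u^{-1})F_V\subset F_Y$ for $u\in S_U$. Hence the two faces have the same dimension, and $\PP(x)F_V=F_Y$ for all $x\in S_X$.

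Applying an element of $G$, assume that $e\in S_X$. Then $F_Y=F_V=\cV\cap\En(c)$ for some idempotent $c$, and Lemma \ref{alg}(ii) gives $S_X\subset\En(c)+\En(e-c)$. Put $c_0=e-c$ and let $X_0$ be the component of $X$ in $\En(c_0)$. The map $\Psi$ acts componentwise, so $(X-X_0,Y)$ is an MY pair in $\En(c)$. Passing to this subalgebra, we may assume from now on that $F_Y=\cV$.

\emph{Step 2.} The concave function $t\mapsto\min_{v\in S_V}\scalar{t,v}$ is differentiable at some $t\in\VV$. Every minimizer is a supergradient, so for this $t$ the minimizer $v_*$ is unique. In the same way choose $s\in\VV$ such that $\scalar{s,\cdot}$ has a unique minimizer $y_*$ on $S_Y$.

The function \eqref{energy} has compact sublevel sets in $\VV\times\cV$, so it attains its minimum on $S_X\times S_Y$. By \eqref{supp}, at a minimum point we have $y=y_*$ and $v=v_*$. Thus $\varphi_{x_*}(y_*)=v_*$ for some $x_*\in S_X$. Applying $\PP(x_*^{-1/2})$, and changing $s$ and $t$ accordingly, we may assume that $x_*=e$. Then $v_*=e-(e+y_*)^{-1}$, so $y_*$ and $v_*$ have the same support idempotent $c_*$. We claim that
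\begin{align}\label{corner}
\PP(c_*)y=y_*\quad(y\in S_Y),\qquad \PP(c_*)v=v_*\quad(v\in S_V).
\end{align}

Take $x_n\in S_X$ along which $\scalar{t,x_n^{-1}}$ tends to its infimum, and such that $x_n^{-1}\to\eta\in\cV$. Since $S_X^{-1}=S_U+S_V$, this infimum equals $\inf_{u\in S_U}\scalar{t,u}+\scalar{t,v_*}$. For $y\in S_Y$ we have $x_n^{-1}=(x_n+y)^{-1}+\varphi_{x_n}(y)$, with summands in $S_U$ and $S_V$. Therefore $\scalar{t,\varphi_{x_n}(y)}\to\scalar{t,v_*}$, and so $\varphi_{x_n}(y)\to v_*$. By \eqref{phi},
\[
\PP(\eta^{1/2})\left(e-(e+z)^{-1}\right)=v_*,\qquad z=\PP(\eta^{1/2})y .
\]
Let $\tilde c$ be the support idempotent of $\eta$. Then $\PP(\eta^{1/2})=\PP(\eta^{1/2})\PP(\tilde c)$, and this map restricts to a bijection of $\En(\tilde c)$. Both $z$ and $e-(e+z)^{-1}$ lie in $\En(\tilde c)$. Hence $z$, and with it $\PP(\tilde c)y$, does not depend on $y\in S_Y$. Also $v_*\in\En(\tilde c)$, so $\En(c_*)\subset\En(\tilde c)$. This proves the first half of \eqref{corner}. The second half follows by exchanging the roles of $(X,Y)$ and $(U,V)$.

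By \eqref{corner}, $\PP(c_*)\varphi_x(y_*)=v_*$ for all $x\in S_X$, and $\PP(c_*)\varphi_u(v_*)=y_*$ for all $u\in S_U$. By Lemma \ref{alg}(i), $\PP(c_*)x^{-1}$ is constant on $S_X$ and $\PP(c_*)u^{-1}$ is constant on $S_U$. The constants are found by taking $x=e$ and $u=(e+y_*)^{-1}$. Using \eqref{corner} once more, we obtain, for $x\in S_X$, $y\in S_Y$ and $w=x+y$,
\[
\PP(c_*)x^{-1}=c_*,\quad \PP(c_*)w=c_*+y_*,\quad \PP(c_*)x=c_*,\quad \PP(c_*)w^{-1}=c_*-v_*.
\]
Since $c_*-v_*$ is the inverse of $c_*+y_*$ in $\En(c_*)$, Lemma \ref{alg}(iii) applies to both $x$ and $w$. With $c'=e-c_*$ it gives $x\in c_*+\En(c')$ and $y\in y_*+\En(c')$. The MY pair $(X-c_*,Y-y_*)$ in $\En(c')$ is reduced, because $y_*\in S_Y$ and $F_Y=\cV$.
\end{proof}

\begin{lemma}[Support of a reduced pair]\label{sub}
Let $(X,Y)$ be a reduced MY pair with $e\in S_X$. Then there is a subalgebra $\JJ$ containing $e$ such that $S_X=S_U=\VV\cap\JJ$ and $S_Y\subset\JJ$.
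\end{lemma}
\begin{proof}
Write $S=S_X$. Since $0$ lies in $S_Y$ and in $S_V$, \eqref{supp} gives
\[
S_U=S^{-1},\qquad S+S_Y\subset S,\qquad S^{-1}+S_V\subset S^{-1}.
\]
Let $C$ be the closed convex cone generated by $S_Y$. If $u\in S^{-1}$ and $\zeta$ is a finite sum of elements of $S_V$, then $u^{-1}-(u+\zeta)^{-1}$ is a telescoping sum of elements of $S_Y$. Choose such a $\zeta$ in $\VV$, replace it by $n\zeta$, and let $n\to\infty$. This shows that $S\subset C\cap\VV$.

For the opposite inclusion, consider the closed convex cone
\[
R=\{k\in\cV\colon S^{-1}+\tau k\subset S^{-1}\text{ for all }\tau\ge0\}.
\]
Let $z\in C\cap\VV$. There are $x_n\in S$ and positive $\varepsilon_n\to0$ with $\varepsilon_nx_n\to z$. Indeed, a nonnegative combination $\sum\alpha_iy_i$ of elements of $S_Y$ is the limit of $n^{-1}(e+\sum\lfloor n\alpha_i\rfloor y_i)$, and such combinations are dense in $C$.

For $y\in S_Y$, the elements $v_n=\varphi_{x_n}(y)\in S_V$ satisfy $\varepsilon_n^{-2}v_n\to\PP(z^{-1})y$, by \eqref{sand}. We have $S^{-1}+\lfloor\tau\varepsilon_n^{-2}\rfloor v_n\subset S^{-1}$, and $S^{-1}$ is closed in $\VV$. It follows that $\PP(z^{-1})y\in R$. Hence
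\begin{align}\label{CR}
\PP(z^{-1})C\subset R,\qquad z\in C\cap\VV.
\end{align}
Also $R\cap\VV\subset S^{-1}$, because $x_n^{-1}\to0$. Therefore $z^{-1}=\PP(z^{-1})z\in S^{-1}$. We have proved that $S=C\cap\VV$, so $S$ is a convex cone.

Now \eqref{CR} gives $\PP(z^{-1})S\subset S^{-1}$ for $z\in S$. Taking $z=e$, we get $S=S^{-1}$. Then $z^2=\PP(z)e\in S$ for every $z\in S$. By polarization, the linear span $\JJ$ of $S$ is a subalgebra, and it contains $S_Y\subset S-S$.

Let $z$ be an interior point of $S$ relative to $\JJ$. The relative interior is preserved by inversion and by adding elements of $S$. Hence $e=(e+z)^{-1}+(e+z^{-1})^{-1}$ is an interior point. For any $x\in\VV\cap\JJ$ we thus have $x^{1/2^n}\in S$ for large $n$, and repeated squaring gives $x\in S$.
\end{proof}

\section{Functional Equations}\label{secFun}
We call an MY pair \emph{full} if it is reduced and $S_X=\VV$. Then $(U,V)$ is also full, and $W$ has support $\VV$. In this section we identify the full pairs. We use the following case of the logarithmic Pexider equation solved by Ko{\l}odziejek (\cite{Kol15}, \cite[Lemma 4.2]{Kol17}).

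\begin{lemma}\label{pex}
Let $\ell\colon\VV\to(0,\infty)$ be continuous and satisfy $\ell(\PP(w)s)=\ell(w^2)\ell(s)$ for all $w,s\in\VV$. Then $\ell=\Delta_{-p}$ for some real vector $p$.
\end{lemma}
The cited result concerns irreducible cones. The general case follows from it, because the equation forces $\ell$ to be a product over the simple ideals. To see this, take $w$ equal to the unit outside one ideal and $s$ equal to the unit in that ideal.

\begin{lemma}\label{blow}
Let $(X,Y)$ be a full MY pair. Then $L_V(\lambda e/2)/L_V(\lambda e)$ is bounded for $\lambda\ge1$. Moreover, there exist a real vector $p$ and a sequence $\lambda_n\to\infty$ such that
\[
L_V(\lambda_nt)/L_V(\lambda_ne)\to\Delta_{-p}(t),\quad t\in\VV,\qquad\text{and}\qquad \nu_X=\mathrm{const}\cdot\Delta_{-2p}\,\nu_W .
\]
\end{lemma}
\begin{proof}
We have $Y=\varphi_U(V)$ and $\scalar{W,V}=\scalar{X^{-1},Y}$. So \eqref{sand} gives
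\[
\frac{\PP(W)V}{1+\scalar{X^{-1},Y}}\le Y\le\PP(W)V.
\]
Fix $s\in\VV$, $\varepsilon\in(0,1)$, a compact set $B\subset\VV$, and an open set $B'\supset B$ that is relatively compact in $\VV$. There is $\delta>0$ with the following two properties. If $X\in B$ and $|Y|\le\delta$, then $W\in B'$ and $Y\ge(1-\varepsilon)\PP(W)V$. If $W\in B$ and $|V|\le\delta$, then $X\in B'$.

Split $\Ex[1_B(X)\exp(-\lambda\scalar{s,Y})]$ according to whether $|Y|\le\delta$. Similarly, split $\Ex[1_B(W)\exp(-\lambda\scalar{s,\PP(W)V})]$ according to whether $|V|\le\delta$. The two independence assumptions give, for some $\kappa>0$ and all $\lambda>0$,
\begin{align}
\nu_X(B)L_Y(\lambda s)&\le\int_{B'}L_V\left(\lambda(1-\varepsilon)\PP(w)s\right)\nu_W(\dd w)+\exp(-\kappa\lambda),\label{up}\\
\int_BL_V\left(\lambda\PP(w)s\right)\nu_W(\dd w)&\le\nu_X(B')L_Y(\lambda s)+\exp(-\kappa\lambda).\label{down}
\end{align}
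Since $0\in S_Y\cap S_V$, the exponential terms are $o(L_Y(\lambda s))$ and $o(L_V(\lambda t))$ as $\lambda\to\infty$, for every $t\in\VV$.

Fix $t\in\VV$. If $B$ and $B'$ are small balls around a large multiple of $e$, then $(1-\varepsilon)\PP(w)s\ge t$ on $B'$. Since $\nu_X(B)>0$, \eqref{up} gives $L_Y(\lambda s)=O(L_V(\lambda t))$. If $B$ is a small ball around a small multiple of $e$, then $\PP(w)s\le t$ on $B$. Since $\nu_W(B)>0$, \eqref{down} gives $L_V(\lambda t)=O(L_Y(\lambda s))$. Thus all the functions $L_Y(\lambda s)$ and $L_V(\lambda t)$, $s,t\in\VV$, have the same order as $\lambda\to\infty$. This proves the first assertion.

It also shows that the logarithms of $L_Y(\lambda\,\cdot)/L_V(\lambda e)$ and $L_V(\lambda\,\cdot)/L_V(\lambda e)$, $\lambda\ge1$, are pointwise bounded on $\VV$. They are convex. By \cite[Theorem 10.9]{Roc70}, along some sequence $\lambda_n\to\infty$ the two ratios converge locally uniformly to positive continuous functions $\ell_Y$ and $\ell$, with $\ell(e)=1$.

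Divide \eqref{up} and \eqref{down} by $L_V(\lambda e)$ and pass to the limit along $\lambda_n$. Then let $\varepsilon\to0$ and let $B'$ decrease to $B$. We get
\[
\nu_X(B)\,\ell_Y(s)=\int_B\ell(\PP(w)s)\,\nu_W(\dd w)
\]
for every compact $B\subset\VV$. So $\rho(w)=\ell(\PP(w)s)/\ell_Y(s)$ is a continuous density of $\nu_X$ with respect to $\nu_W$. As $\nu_W$ has support $\VV$, the function $\rho$ does not depend on $s$. Taking $w=e$ gives $\ell_Y=\ell/\rho(e)$, and then $s=e$ gives $\rho(w)=\rho(e)\ell(w^2)$. Hence $\ell(\PP(w)s)=\ell(w^2)\ell(s)$, and Lemma \ref{pex} completes the proof.
\end{proof}

Lemma \ref{blow} describes $V$ only near zero. Under $Q_{e,\lambda e}$, however, $V$ tends to zero as $\lambda\to\infty$, while the distribution of $Y$ stays fixed. This lets us recover the whole distribution of $Y$.

\begin{lemma}\label{wish}
Let $(X,Y)$ be a full MY pair. Then $Y\sim\gamma_{p,a}$ and $V\sim\gamma_{p,b}$ for some admissible $p$ and some $a,b\in\VV$.
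\end{lemma}
\begin{proof}
For $\lambda\ge1$, let $\Ex_\lambda$ denote expectation under $Q_{e,\lambda e}$. Under this probability $Y$ has the distribution $\nu(\dd y)\propto\exp(-\tr y)\nu_Y(\dd y)$, which does not depend on $\lambda$. It has all moments, and its mean lies in $\VV$ because the pair is reduced. The positive constants $C_i$ below do not depend on $\lambda$.

\emph{Step 1: tightness.} By Jensen's inequality,
\[
\exp(\lambda\Ex_\lambda\tr V/2)\le L_V(\lambda e/2)/L_V(\lambda e).
\]
So Lemma \ref{blow} gives $\Ex_\lambda\tr V\le C_1/\lambda$. Put $\zeta=\scalar{X^{-1},Y}$ and $m(\lambda)=\Ex_\lambda\tr X^{-1}<\infty$. The Cauchy--Schwarz inequality, applied in the spectral decomposition of $X$, and \eqref{sand} give
\[
\zeta^2\le\scalar{X^{-2},Y}\tr Y\le(1+\zeta)\tr V\,\tr Y .
\]
Hence $(\Ex_\lambda\zeta)^2\le\Ex_\lambda[\tr V]\,\Ex_\lambda[(1+\zeta)\tr Y]$. Since $X$ and $Y$ are independent and the mean of $\nu$ is in $\VV$, this yields $m(\lambda)^2\le C_2(1+m(\lambda))/\lambda$. Therefore $m(\lambda)\le C_3/\sqrt\lambda$.

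Now $m(\lambda)=-\frac{\dd}{\dd\lambda}\log M_X(e,\lambda e)$, so $M_X(e,\lambda e)\ge\exp(-C_4\sqrt\lambda)$. By Jensen's inequality again,
\[
\exp(\Ex_\lambda\tr X)\le M_X(0,\lambda e)/M_X(e,\lambda e)\le\exp(C_4\sqrt\lambda).
\]
Thus $Z_\lambda=\sqrt\lambda X^{-1}$ satisfies $\Ex_\lambda(\tr Z_\lambda+\tr Z_\lambda^{-1})\le C_3+C_4$. Its distributions under $Q_{e,\lambda e}$ are therefore tight in the open cone $\VV$.

\emph{Step 2: the limit.} Take $p$ and $\lambda_n$ from Lemma \ref{blow}. The Laplace transform of $\lambda_nV$ under $Q_{e,\lambda_ne}$ tends to $\Delta_{-p}(e+s)$ whenever $e+s\in\VV$. This set of $s$ is a neighbourhood of $0$. Hence $p_i\in\Lambda(\En_i)$ for all $i$, and $\lambda_nV$ converges in distribution to $\gamma_{p,e}$.

Along a subsequence, $(Z_{\lambda_n},Y)$ converges in distribution to a pair $(Z,\tilde Y)$ with independent components, where $Z\in\VV$ and $\tilde Y\sim\nu$. By \eqref{sand}, $\lambda V-\PP(Z_\lambda)Y\to0$ in probability. Also $Z_\lambda-\sqrt\lambda U=\sqrt\lambda V\to0$ in probability. Consequently $(\sqrt{\lambda_n}U,\lambda_nV)$ converges in distribution to $(Z,\PP(Z)\tilde Y)$.

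Since $U$ and $V$ are independent under each $Q_{e,\lambda e}$, the variable $\PP(Z)\tilde Y\sim\gamma_{p,e}$ is independent of $Z$. Conditioning on $Z$, we find $z\in\VV$ such that $\PP(z)\tilde Y\sim\gamma_{p,e}$. This means that $\nu=\gamma_{p,z^2}$. The mean of $\nu$ lies in $\VV$, so $p$ is admissible.

Put $a=z^2-e$. Then $L_Y(s)$ is a constant multiple of $\Delta_{-p}(a+s)$ for all $s\in\cV$ with $a+s\in\VV$. If the smallest eigenvalue of $a$ were $-\theta\le0$, then $L_Y(\tau e)$ would be unbounded as $\tau\downarrow\theta$. So $a\in\VV$ and $Y\sim\gamma_{p,a}$.

The same argument for $(U,V)$ gives $V\sim\gamma_{p',b}$. Then $L_V(\lambda t)/L_V(\lambda e)\to\Delta_{-p'}(t)$, whence $p'=p$.
\end{proof}

\begin{lemma}\label{uniq}
Let $(X,Y)$ be an MY pair with $Y\sim\gamma_{p,a}$ and $V\sim\gamma_{p,b}$, where $p$ is admissible. Then $X\sim\mu_{-p,a,b}$.
\end{lemma}
\begin{proof}
We first show that, for every such pair, $\nu_X$ is equivalent to the Lebesgue measure on $\VV$. The pair is reduced and $S_Y$ spans $\En$. Moving a point of $S_X$ to $e$ and applying Lemma \ref{sub}, we see that the pair is full. By Lemma \ref{blow}, $\nu_X$ is equivalent to $\nu_W=\nu_X*\gamma_{p,a}$. Convolution preserves equivalence, so $\nu_X$ is equivalent to $\nu_X*\gamma_{np,a}$ for every $n$. For large $n$ this measure has a density, which is positive on $\VV$ because $S_X=\VV$.

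Suppose that $\sigma=\nu_X-\mu_{-p,a,b}$ is not zero. By Theorem \ref{direct}, $\Psi$ maps $\sigma\otimes\gamma_{p,a}$ to $\sigma'\otimes\gamma_{p,b}$, where $\sigma'=\nu_U-\mu_{-p,b,a}$. A homeomorphism preserves positive and negative parts, so $\Psi$ maps $\sigma^\pm\otimes\gamma_{p,a}$ to $(\sigma')^\pm\otimes\gamma_{p,b}$. Both $\sigma^+$ and $\sigma^-$ are nonzero, since $\sigma$ has total mass zero. After normalization, the previous paragraph applies to each of them. This is impossible, because they are mutually singular.
\end{proof}

\section{Main Result}\label{secMain}
We can now describe all solutions of the converse problem. On a simple subalgebra, the GIG and Wishart distributions are defined with the determinant and scalar product of that subalgebra.

\begin{theorem}\label{main}
Let $\VV$ be any symmetric cone, and let $X$ and $Y$ be independent random variables with values in $\VV$ and $\cV$. Then $U=(X+Y)^{-1}$ and $V=X^{-1}-(X+Y)^{-1}$ are independent if and only if, for some $g\in G$ and some $k\ge0$,
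\begin{align}\label{form}
gX=X_0+c_*+\sum_{i=1}^kX_i,\qquad gY=y_*+\sum_{i=1}^kY_i\qquad\text{a.s.},
\end{align}
where:
\begin{itemize}
\item[(a)] $c_0,c_*,c_1,\dots,c_k$ are orthogonal idempotents with sum $e$, and $c_0$, $c_*$ may be zero;
\item[(b)] $X_0$ has an arbitrary distribution on $\VV(c_0)$, and $y_*\in\VV(c_*)$ is constant;
\item[(c)] for $1\le i\le k$ there is a simple subalgebra $\JJ_i$ with unit $c_i$ on which $X_i\sim\mu_{-p_i,a_i,b_i}$ and $Y_i\sim\gamma_{p_i,a_i}$, with $p_i\in\Lambda(\JJ_i)\setminus\{0\}$ and $a_i,b_i$ in the cone of $\JJ_i$;
\item[(d)] $X_0,X_1,\dots,X_k,Y_1,\dots,Y_k$ are independent.
\end{itemize}
\end{theorem}
\begin{proof}
The map $\Psi$ acts separately on the components in \eqref{form}. It sends $(X_0,0)$ to $(X_0^{-1},0)$ and $(c_*,y_*)$ to a constant. So sufficiency follows from Theorem \ref{direct} and \eqref{equiv}.

Conversely, let $(X,Y)$ be an MY pair and decompose it as in Lemma \ref{split}. If $c'=0$, then \eqref{form} holds with $k=0$. Otherwise modify $g$ so that $c'\in S_{X'}$. By Lemma \ref{sub}, $(X',Y')$ is a full MY pair in a subalgebra $\JJ$ with unit $c'$. Let $(U',V')$ be its image under $\Psi$, and let $\JJ_1,\dots,\JJ_k$ be the simple ideals of $\JJ$. By Lemmas \ref{wish} and \ref{uniq},
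\[
Y'\sim\gamma_{p,a},\qquad V'\sim\gamma_{p,b},\qquad X'\sim\mu_{-p,a,b}
\]
on $\JJ$, with $p$ admissible. These are product measures over the ideals $\JJ_i$.

It remains to prove that $X'$ is independent of $X_0$. Let $A=\{X_0\in B\}$ be an event of positive probability. The variable $X_0$ is a function of $X$. It is also a function of $U$, since $X_0=\PP(c_0)gW$. Hence, conditionally on $A$, the pair $(X',Y')$ is still an MY pair in $\JJ$, and $Y'$ and $V'$ keep their distributions. By Lemma \ref{uniq}, the conditional distribution of $X'$ given $A$ is $\mu_{-p,a,b}$.
\end{proof}

The next statement is the exact converse of Theorem \ref{direct} on an irreducible cone. Both of its non-degeneracy assumptions are necessary for the conclusion.

\begin{corollary}\label{cor}
Let $\VV$ be irreducible, and let $X$ and $Y$ be independent with values in $\VV$ and $\cV$. Assume that $Y$ is not almost surely zero and that $X+Y$ is not concentrated on an affine hyperplane. If $U$ and $V$ are independent, then $X\sim\mu_{-p,a,b}$ and $Y\sim\gamma_{p,a}$ for some $p\in\Lambda(\En)\setminus\{0\}$ and $a,b\in\VV$.
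\end{corollary}
\begin{proof}
By \eqref{form}, $g(X+Y)$ lies in $\En(c_0)+\En(c_*)+\sum\JJ_i$, so this sum is $\En$. Products of elements from different summands vanish. Since $\En$ is simple, only one summand is nonzero. If $c_0=e$, then $Y=0$, and if $c_*=e$, then $X+Y$ is constant. So $k=1$ and $\JJ_1=\En$. Finally, $\PP(z)$ maps $\mu_{-p,a,b}$ and $\gamma_{p,a}$ to the distributions with $a$ and $b$ replaced by $\PP(z^{-1})a$ and $\PP(z)b$. This removes $g$.
\end{proof}

If $Y$ takes values in $\VV$, then necessarily $p>d(r-1)/2=\dim\En/r-1$. Thus Corollary \ref{cor} contains \cite[Theorem 5.1]{Kol17}.

\section{A Regression Version}\label{secReg}
In the non-degenerate case, much less than the independence of $U$ and $V$ is needed. The proof does not use Sections \ref{secSupp}--\ref{secMain}.

\begin{theorem}\label{reg}
Let $\VV$ be irreducible, and let $X$ and $Y$ be independent with values in $\VV$ and $\cV$. Assume that $Y$ is not concentrated on an affine hyperplane and that $\Ex|V|^2<\infty$. If $\Ex(V\mid U)$ and $\Cov(V\mid U)$ are almost surely constant, then $X\sim\mu_{-p,a,b}$ and $Y\sim\gamma_{p,a}$ for some $p\in\Lambda(\En)\setminus\{0\}$ and $a,b\in\VV$. In particular, $U$ and $V$ are independent.
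\end{theorem}
\begin{proof}
\emph{Step 1: moment identities.} We have $\Ex V\in\VV$. Otherwise $\scalar{V,c}=0$ a.s.\ for a nonzero idempotent $c$. By \eqref{sand}, $\scalar{Y,\PP(X^{-1})c}=0$ a.s., and by independence $Y$ would lie in a hyperplane. In view of \eqref{equiv}, we may therefore assume that $\Ex V=e$.

For $s\in\VV$, let $\Ex_s$ denote expectation under $Q_{s,0}$. Under this probability, $X$ and $Y$ are independent and have all moments, and the conditional distribution of $V$ given $U$ is unchanged. Hence $\scalar{X^{-1},Y}=\scalar{W,V}$ is square integrable. Conditioning on $X$ and using $\Ex_sY\in\VV$, we see that $X^{-1}$ is square integrable, and then so is $U$.

In Steps 1--5, we write $x,y,u$ for the means of $X,Y,U$ under $Q_{s,0}$. They are analytic functions of $s$. Let $\Sigma_X,\Sigma_Y,\Sigma_U,\Sigma_V$ be the covariance operators under $Q_{s,0}$. The operator $\Sigma_V$ does not depend on $s$. The operator $\Sigma_Y$ is positive definite, so $s\mapsto y=-\nabla\log L_Y(s)$ is an analytic diffeomorphism of $\VV$ onto an open connected set $\mathcal Y$. Since $V$ is uncorrelated with $U$ and $W$, the variable $X^{-1}$ has mean $u+e$ and covariance $\Sigma_U+\Sigma_V$, and we may define an operator $C$ by
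\[
\scalar{Ch,k}=\Cov_s(\scalar{X,k},\scalar{X^{-1},h})=\Cov_s(\scalar{W,k},\scalar{U,h}).
\]

We have $Y\bx X^{-1}=W\bx V$, because both sides equal $W\bx X^{-1}-\mathrm{Id}$. It follows that, for every $h\in\En$,
\begin{align}
x\bx e&=y\bx u,\label{m0}\\
(\Sigma_Xh)\bx e&=(\Sigma_Yh)\bx u+y\bx(C^*h),\label{m1}\\
y\bx(\Sigma_Uh)&=(Ch)\bx e+x\bx(\Sigma_Vh).\label{m2}
\end{align}
Indeed, taking expectations gives \eqref{m0}, and differentiating \eqref{m0} in $s$ gives \eqref{m1}. To get \eqref{m2}, multiply $Y\bx X^{-1}=W\bx V$ by
\[
\scalar{X^{-1}-u-e,h}=\scalar{U-u,h}+\scalar{V-e,h}
\]
and take expectations. The left-hand side becomes $y\bx(\Sigma_Uh+\Sigma_Vh)$, and the right-hand side becomes $(Ch)\bx e+(x+y)\bx(\Sigma_Vh)$.

Our aim is to show that, for some $p>0$,
\begin{align}\label{var}
\Sigma_Y=p^{-1}\PP(y)\qquad\text{for all }s\in\VV.
\end{align}
For $r=1$ this is short. Put $m=\Ex V^2$ and $w=x+y$. Multiply $Y/X=WV$ by $1$, $1/X$ and $W$ in turn, and take expectations. This gives
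\[
y\,\Ex_sX^{-1}=w,\qquad y\,\Ex_sX^{-2}=1+wm,\qquad \Ex_sW^2=y+(w/y)\,\Ex_sY^2 .
\]
Inserting these into $\Ex_sY^2\,\Ex_sX^{-2}=m\,\Ex_sW^2$ yields $\Ex_sY^2=my^2$, which is \eqref{var}. In Steps 2--5 we assume that $r\ge2$.

\emph{Step 2: Peirce components.} The antisymmetric part of \eqref{m0} is $[\LL(y),\LL(u)]=0$. So in some frame $y=\sum y_ic_i$, $u=\sum u_ic_i$ and $x=\sum x_ic_i$, with $x_i=y_iu_i$.

We cannot have $u\in\RR e$ for all $s$. Otherwise uniqueness of Laplace transforms would give $W^{-1}\in\RR e$ a.s., and $Y$ would lie on an affine line. Hence there is a nonempty open connected set $O\subset\mathcal Y$ on which $y_1,\dots,y_r$ are distinct, the frame depends smoothly on $y$, and, after renumbering, $u_1\ne u_2$.

Fix $y\in O$, indices $i,j$ with $u_i\ne u_j$, and $\xi\in\En_{ij}$. Put
\[
\sigma=\frac{u_i-u_j}{y_i-y_j}\ne0,\qquad \rho=\frac{x_i-x_j}{y_i-y_j}=u_i+\sigma y_j=u_j+\sigma y_i.
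\]
Apply \eqref{box} to \eqref{m1} and \eqref{m2}. Since $h$ is arbitrary, we get
\[
\Sigma_X\xi=u_i\Sigma_Y\xi+y_jC\xi,\qquad y_j\Sigma_U\xi=C^*\xi+x_j\Sigma_V\xi,
\]
and the same equalities with $i$ and $j$ exchanged. With $\eta=\Sigma_V\xi$, these four equalities give
\[
C\xi=\sigma\Sigma_Y\xi,\qquad \Sigma_X\xi=\rho\Sigma_Y\xi,\qquad \Sigma_U\xi=\rho\eta,\qquad C^*\xi=\sigma y_iy_j\eta .
\]
Let $f=\rho y-x$, so that $f_l=y_l(\rho-u_l)$ and $f_i=f_j=\sigma y_iy_j$. Take $h=\xi$ in \eqref{m2}, and also in \eqref{m1} applied to $e$. We obtain
\begin{align}\label{key}
f\bx\eta=\eta\bx f,\qquad f\eta=\sigma\Sigma_Y\xi,\qquad (\rho e-u)(\Sigma_Y\xi)=\sigma y_iy_j\,y\eta .
\end{align}

Suppose that $\eta$ has a nonzero component $\eta_{il}$ in $\En_{il}$, where $l=i$ is allowed. The first equality in \eqref{key} and \eqref{box} give $f_l=f_i$. By the second, the component of $\Sigma_Y\xi$ in $\En_{il}$ is $y_iy_j\eta_{il}$. The third then reads
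\[
\frac{\sigma y_iy_j}{2}\left(\frac1{y_i}+\frac1{y_l}\right)y_iy_j=\sigma y_iy_j\,\frac{y_i+y_l}{2}.
\]
So $y_l=y_j$, that is, $l=j$. We have shown that
\begin{align}\label{orth}
\Sigma_V\En_{ij}\perp\En_{il}\qquad\text{for all }l\ne j.
\end{align}

\emph{Step 3: the operator $\Sigma_V$.} Let $\xi\in\En_{12}$ and $\xi'\in\En_{1l}$ with $l\ne2$. For $k\in K$ close to the identity we have $ky\in O$, and so $\scalar{\Sigma_Vk\xi,k\xi'}=0$. By analyticity this holds on all of $K$. Since $K$ is transitive on frames, \eqref{orth} holds in every frame and for all $i\neq j$.

Taking $l=i$ gives $\Sigma_Vc_i\perp\En_{ij}$ for all $j\neq i$. Let $i,j,l$ be distinct, $0\ne\xi\in\En_{ij}$ and $\xi'\in\En_{il}$. Differentiate $\scalar{\Sigma_Vkc_i,k\xi'}=0$ along $k=\exp(\tau D_\xi)$. By \eqref{der} and \eqref{orth}, we get $\Sigma_Vc_i\perp\En_{jl}$. Next take $0\ne\zeta\in\En_{jl}$ and differentiate $\scalar{\Sigma_Vkc_i,k\zeta}=0$ along $k=\exp(\tau D_\zeta)$. This gives $\Sigma_Vc_i\perp c_j-c_l$.

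Thus $\Sigma_Vc=\alpha(c)c+\beta(c)e$ for every primitive idempotent $c$. For every derivation $D$, the element $Dc$ is orthogonal to $c$ and $e$. Hence $\scalar{\Sigma_Vc,c}=\alpha(c)+\beta(c)$ is constant on the connected orbit $Kc$, which consists of all primitive idempotents. Symmetry of $\Sigma_V$ now gives $(\beta(c)-\beta(c'))(1-\scalar{c,c'})=0$ for all primitive $c,c'$. So $\alpha$ and $\beta$ are constant, and
\[
\Sigma_V=\alpha\,\mathrm{Id}+\beta\,e\otimes e,\qquad\text{where }(e\otimes e)h=(\tr h)e.
\]
By the second equality in \eqref{key}, at every $y\in O$ we have
\begin{align}\label{offd}
\Sigma_Y\xi=\alpha\PP(y)\xi\qquad\text{if }\xi\in\En_{ij}\text{ and }u_i\ne u_j.
\end{align}
In particular $\alpha>0$. Put $p=1/\alpha$.

\emph{Step 4: the operator $\Sigma_Y$.} Regard $s$ as a function of $y\in\mathcal Y$, and let $F(y)=py^{-1}-s$. Its derivative
\[
H(y)=\Sigma_Y^{-1}-p\PP(y)^{-1}
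\]
is symmetric. Hence $\scalar{(\partial_{h_1}H)h_2,h_3}$ is symmetric in $h_1,h_2,h_3$. We now use the classical argument showing that the kernel of a Hessian is parallel along itself (compare \cite{HN59}).

Fix $y\in O$ and indices with $u_i\ne u_j$ and $u_j\ne u_l$, where $l=i$ is allowed. Let $0\ne\xi\in\En_{ij}$ and $\xi'\in\En_{jl}$. By \eqref{offd}, the Peirce projections extend $\xi$ and $\xi'$ to smooth vector fields near $y$ with values in $\ker H$. Differentiating $\scalar{H\xi,\xi'}=0$ gives $\scalar{(\partial_hH)\xi,\xi'}=0$ for all $h$. Therefore $(\partial_\xi H)\xi'=0$.

Also $H(ky)k\xi'=0$ for $k=\exp(\tau D_\xi)$ and small $\tau$. Since $D_\xi y$ is a multiple of $\xi$, differentiation in $\tau$ gives $D_\xi\xi'\in\ker H$. By \eqref{der}, $\ker H$ contains $c_i-c_j$, and it contains $\En_{il}$ if $l\ne i$.

Whenever $u_i=u_l$, there is an index $j$ with $u_j\ne u_i$. It follows that $\ker H$ contains $\En_{il}$ and $c_i-c_l$ for all $i\ne l$. Hence on $O$
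\begin{align}\label{chi}
H=\chi\,e\otimes e
\end{align}
for a scalar function $\chi$. Since $H$ is the derivative of $F$, the function $\chi$ is locally a function of $\tr y$.

\emph{Step 5: $\chi$ vanishes.} For a symmetric operator $T$, write $T_{12}=\scalar{Tc_1,c_2}$. Apply \eqref{m1} with $h=c_1$ and \eqref{m2} with $h=c_2$ to $e$, and take scalar products with $c_2$ and $c_1$, respectively. Eliminating $\scalar{Cc_2,c_1}$, we obtain
\[
y_1y_2(\Sigma_U)_{12}-(\Sigma_X)_{12}=u_1y_1y_2\beta-u_2(\Sigma_Y)_{12}.
\]
The same holds with the indices exchanged. Since $u_1\ne u_2$, we get $(\Sigma_Y)_{12}=-\beta y_1y_2$. On the other hand, inverting $\Sigma_Y^{-1}=p\PP(y)^{-1}+\chi\,e\otimes e$ gives
\[
(\Sigma_Y)_{12}=-\frac{\chi\,y_1^2y_2^2}{p\,(p+\chi\tr y^2)}.
\]
Therefore
\begin{align}\label{quad}
\chi\cdot\Big(y_1y_2-\beta p\sum_ly_l^2\Big)=\beta p^2\qquad\text{on }O.
\end{align}

Suppose that $\beta\ne0$. Then the quadratic form in \eqref{quad} is locally a function of $\sum y_l$, so it is a multiple of $(\sum y_l)^2$. This forces $r=2$, $\beta p=-1/2$ and $\chi=-p/(\tr y)^2$. Hence $\Sigma_Ve=(\alpha+2\beta)e=0$, that is, $\tr V=2$ a.s. By \eqref{chi} and analyticity, $F(y)=a+pe/\tr y$ on $\mathcal Y$ for some $a\in\En$. So $py^{-1}\ge s+a$, and $y\to0$ when $s=\lambda e$ and $\lambda\to\infty$. Thus $0$ lies in the support of $Y$. Since $\varphi_z(0)=0$ for all $z\in\VV$, it also lies in the support of $V$. This contradicts $\tr V=2$.

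So $\beta=0$, and \eqref{quad} gives $\chi=0$ on $O$. By analyticity $H=0$ on $\mathcal Y$, which is \eqref{var}.

\emph{Step 6: the distributions.} Now let $r\ge1$. By \eqref{var}, $p(\Ex_sY)^{-1}-s$ is a constant $a\in\En$. Then $a+s\in\VV$ for all $s\in\VV$, and $L_Y(s)$ is a constant multiple of $\det(a+s)^{-p}$. Letting $s\to0$ shows that $a\in\VV$. Hence $p\in\Lambda(\En)$ and $Y\sim\gamma_{p,a}$.

By \eqref{m0}, the means of $X$, $Y$ and $U$ are diagonal in a common frame, and $\Ex_sU=(\Ex_sY)^{-1}\Ex_sX$. This means that
\begin{align}\label{stein}
\Ex\left[\left(pX^{-1}-pe-(a+s)X\right)\exp(-\scalar{s,X})\right]=0,\qquad s\in\VV.
\end{align}
For $h\in\En$ put $\delta_h\psi(z)=\scalar{\nabla\psi(z),hz}$. Let
\[
q(z)=-p\log\det z-\scalar{a,z}-p\tr z^{-1},
\]
so that $\delta_hq(z)=\scalar{h,pz^{-1}-pe-az}$. Then \eqref{stein} says that $\int(\delta_h\psi+\psi\,\delta_hq)\,\dd\nu_X=0$ for $\psi=\exp(-\scalar{s,\cdot})$. By analytic continuation this holds for $s\in\VV+\mathrm{i}\En$. Fourier inversion, applied to $\psi(z)\exp(\tr z)$, extends it to all $\psi\in C_c^\infty(\VV)$.

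Thus the measure $\omega=\exp(-q)\,\nu_X$ satisfies $\int\delta_h\psi\,\dd\omega=0$ for all $h\in\En$ and $\psi\in C_c^\infty(\VV)$. The vector fields $z\mapsto hz$ span $\En$ at every $z\in\VV$. Their flows $\exp(\tau\LL(h))=\PP(\exp(\tau h/2))$ preserve $\dd^*z$. Hence the distribution $(\det z)^{\dim\En/r}\omega$ has zero gradient on $\VV$, and $\omega$ is a multiple of $\dd^*z$. We conclude that $X\sim\mu_{-p,a,pe}$.
\end{proof}

\section{Comments}\label{secCom}
For $\VV=(0,\infty)$, Theorem \ref{main} leaves three cases: $Y=0$, both variables constant, or a GIG--gamma pair. This is the univariate theorem of \cite{LW00}.

In higher rank, proper subalgebras give solutions that a density approach cannot detect. The subalgebra $\RR e$ gives $(\xi e,\eta e)$ for a univariate GIG--gamma pair $(\xi,\eta)$. The complex and quaternionic Hermitian matrices and the algebras of the Lorentz cones all embed in real symmetric matrices of a suitable size. Thus general symmetric cones are needed even to state the answer for real matrices.

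If $\VV$ is reducible and $Y$ is not concentrated on an affine hyperplane, then $c_0=c_*=0$ in \eqref{form}, and the $\JJ_i$ are the simple ideals of $\En$. In this case the independence of $U$ and $V$ forces the components of $X$ and of $Y$ in different ideals to be independent.

Two questions about Theorem \ref{reg} are not settled here. The first is whether, without the non-degeneracy assumption on $Y$, the two regression conditions still lead to the list in Theorem \ref{main}. The second is whether the condition on $\Cov(V\mid U)$ can be dropped when the rank is large enough.

\end{document}
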